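\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Homotopy rigidity in closure spaces]{Homotopy rigidity in \v Cech closure spaces:\\ Recovering a Riemannian metric from a homotopy type}
\author{Claude}
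\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scale $r$ turns a metric space $X$ into a \v Cech closure space $(X,c_r)$, whose continuous maps may jump by as much as $r$. We determine the homotopy equivalences between these spaces for closed Riemannian manifolds of dimension at least two. At every scale below the injectivity radius, a homotopy equivalence is a diffeomorphism which takes balls to balls. Outside a discrete set of scales, and in particular at all small scales, it is a similarity. The homotopy type of $(M,c_r)$ thus determines the metric of $M$, and it is never the homotopy type of a point cloud. We also prove that this rigidity is stable, with linear error. It follows that an $\epsilon$-dense sample of an $n$-manifold is not homotopy equivalent to any closure space with fewer than a constant times $\epsilon^{-n}$ points, which limits the simplification of Vietoris--Rips complexes by strong collapses. Finally, we obtain an inverse stability theorem: near a manifold, an interleaving distance between persistent homotopy types is comparable to the Gromov--Hausdorff distance.
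\end{abstract}
\maketitle

\section{Introduction}

Closure spaces place manifolds, graphs and point clouds in a single category $\Cl$, with a single notion of homotopy. Rieser \cite{R} proposed to use this category to compare a space directly with a sample drawn from it. He gives each metric space the closure operators
\[
c_r(A)=\{x\mid d(x,A)\le r\},\qquad r\ge 0,
\]
and asks for equivalences between a space and its samples which may be inverted in the homotopy category. The theory has since been developed in \cite{BuM}, among other places, and for finite spaces the \emph{weak} homotopy type is understood. It is that of the Vietoris--Rips complex \cite{MiS,T}, so by Latschev's theorem \cite{L}, a sufficiently dense sample of a closed manifold $M$ has, at a small scale, the weak homotopy type of $M$. To our knowledge, the homotopy type of $(M,c_r)$ itself has not been determined.

One might expect $c_r$ to erase all of the geometry below the scale $r$. Our main result shows that it erases none of it.

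\begin{theorem*}
Let $M$ and $N$ be closed, connected Riemannian manifolds of dimension at least two, and let $0<r<\inj(M)$ and $0<s<\inj(N)$. Every homotopy equivalence $f:(M,c_r)\to(N,c_s)$ in $\Cl$ is a diffeomorphism which carries the balls of radius $r$ onto the balls of radius $s$. There is a set $E(M)$, with no accumulation point in $[0,\inj(M))$, such that if $r\notin E(M)$, then $f$ multiplies all distances by $s/r$.
\end{theorem*}

No regularity of $f$ is assumed, not even measurability. The proof also shows that $(M,c_r)$ is a retract of every closure space homotopy equivalent to it, so none of these is finite. Passing to weak equivalences is therefore unavoidable if a manifold is to be identified with a sample at the same scale.

We prove two quantitative forms of the theorem. For point clouds, we show that an $\epsilon$-dense sample cannot be compressed below a constant times $\epsilon^{-n}$ points without changing its homotopy type. At small scales this also holds for the Euclidean distance on a submanifold of $\R^m$, and there the sample that survives any sequence of strong collapses \cite{BM,BPP} is still $21\epsilon$-dense. For persistent homotopy, we bound the Gromov--Hausdorff distance from \emph{above} by a multiple of an interleaving distance, reversing the usual stability inequality.

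The closest earlier results are of two kinds. Stong \cite{St} proved that a homotopy equivalence between minimal finite spaces is a homeomorphism, and Barmak and Minian \cite{BM} proved the analogue for simplicial complexes. M\'emoli and Okutan \cite{MO} extended this to finite filtered complexes, and showed that between minimal ones, a sufficiently small interleaving distance is twice the Gromov--Hausdorff distance. These arguments rest on finiteness. For Vietoris--Rips complexes, the minimality in \cite{MO} is measured by the least distance between two points. On the geometric side, Beckman and Quarles \cite{BQ} showed that a self-map of $\R^n$, $n\geq 2$, which preserves one distance is an isometry. Mainkar and Schmidt \cite{MS} conjectured a Riemannian version and proved it in several cases. Section \ref{sec:iso} is a result of this type for maps which preserve balls. A continuous map of closure spaces only satisfies an inequality, however, and much of our work goes into turning that inequality into an equality. We do this by averaging over the geodesic flow, a device familiar from the comparison of lengths and volumes, as in \cite{CD}. Two other borrowed ideas, the rigidity of webs \cite{DJ} and Ellis's idempotent \cite{E}, are indicated where they are used.

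The article is organized as follows. Section \ref{sec:prelim} collects the definitions. Section \ref{sec:local} treats maps close to the identity, and Section \ref{sec:iso} treats isomorphisms. In Section \ref{sec:hom} we prove the main theorem, and then turn to point clouds, maps of odd degree, and persistent homotopy. We end the introduction with an example which shows the mechanism.

Let $M=\R^n/\Z^n$, $n\ge2$, and suppose that $f(x)=x+u(x)$ is a continuous self-map of $(M,c_r)$, with $u$ small and measurable. Points at distance $r$ cannot be moved apart, so for each unit vector $\theta$,
\[
\ip{u(x+r\theta)-u(x)}{\theta}\le 0 .
\]
The integral of the left side over $x$ is zero, so equality holds almost everywhere. The Fourier coefficients of $u$ then satisfy $(e^{2\pi i r\ip{k}{\theta}}-1)\ip{u_k}{\theta}=0$ for all $\theta$. Since $\theta$ ranges over a sphere of positive dimension, $u_k=0$ for $k\ne0$, and $f$ is a translation almost everywhere. On a curved manifold the inequality holds only up to a quadratic error, which we remove by iteration.

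Three remarks on the hypotheses are in order. First, the bound on the scale is sharp: for the unit sphere and $r=\inj(S^n)=\pi$, the space $(S^n,c_r)$ is indiscrete, hence contractible. Compactness is needed as well, since the homotopy $(x,t)\mapsto tx$ contracts $(\R^n,c_r)$.

Second, the theorem fails in dimension one. Every homeomorphism of $\R/\Z$ which commutes with the rotation by $1/k$ is an automorphism of $(\R/\Z,c_{1/k})$. Taking products, we see that it also fails for tori with the $\ell^\infty$ metric.

Finally, $E(M)$ is defined by a resonance of the geodesic flow. It is empty if $M$ has negative curvature, but it is not empty for the round sphere. We do not know whether a diffeomorphism which takes balls to balls can fail to be a similarity at one of these isolated scales.

\section{Closure structures on manifolds}\label{sec:prelim}

\subsection{Continuous maps and homotopies}

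We recall what we need from \cite{R}. A subset of $(X,c_r)$ is a neighborhood of $x$ iff it contains a ball about $x$ of radius greater than $r$. A homotopy is a continuous map $H:(X,c_q)\times I\to(Y,c_r)$, where $I=[0,1]$ has its usual topology. Writing $H_t=H(\cdot,t)$, continuity means that for every $(x,t)$ and every $\epsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:hom}
d(x,x')<q+\delta,\ \ |t-t'|<\delta\quad\Longrightarrow\quad d(H_tx,H_{t'}x')<r+\epsilon .
\end{equation}
Continuity of a single map $f$ is the case in which $H_t=f$ for all $t$. In particular, a continuous map sends pairs at distance at most $q$ to pairs at distance at most $r$. A subset $S\subset X$ carries the subspace structure $(S,c_r)$.

\subsection{Balls in a manifold}

All manifolds are smooth, closed and connected. Throughout, $M$ is a Riemannian manifold of dimension $n\ge2$, and $0<r<\inj(M)$. Unless we say otherwise, constants depend only on $M$ and $r$, and $C$ may change from line to line. We write $B(x,t)$ for the closed ball and $\Sigma(x,t)$ for the sphere. A set $S\subset M$ is \emph{$\epsilon$-dense} if every ball $B(x,\epsilon)$ meets it. If $\epsilon>0$, such a set contains a finite $2\epsilon$-dense set, by compactness.

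\begin{lemma}\label{lem:ball}
Let $S$ be $\epsilon$-dense, with $0\le\epsilon\le r$, and let $\eta\ge0$ satisfy $r+\eta+\epsilon<\inj(M)$. If $S\cap B(x,r)\subset B(y,r+\eta)$, then $d(x,y)\le\eta+2\epsilon$.
\end{lemma}

\begin{proof}
We have $B(x,r-\epsilon)\subset B(y,r+\eta+\epsilon)$. Suppose that $d(x,y)>\eta+2\epsilon$. Prolong the minimal geodesic from $y$ to $x$ to a minimal geodesic of length slightly greater than $r+\eta+\epsilon$. Its endpoint lies in the first ball but not in the second, a contradiction.
\end{proof}

\begin{definition}
Let $0<s<\inj(N)$. An \emph{isomorphism} $(M,c_r)\to(N,c_s)$ is a homeomorphism $f:M\to N$ such that $d(x,y)\le r$ iff $d(fx,fy)\le s$. We write $G=G(M,r)$ for the group of isomorphisms of $(M,c_r)$ with itself.
\end{definition}

By uniform continuity, such a map and its inverse are morphisms of $\Cl$. The next lemma shows that, conversely, every isomorphism in $\Cl$ has this form.

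\begin{lemma}\label{lem:homeo}
Let $f:(M,c_r)\to(N,c_s)$ be a bijective morphism of $\Cl$ such that $d(x,y)\le r$ iff $d(fx,fy)\le s$. Then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $x$ and a small $\epsilon>0$, and take $\delta$ from \eqref{eq:hom}. If $d(x,x')<\delta$, then $B(fx',s)=f(B(x',r))\subset B(fx,s+\epsilon)$, so $d(fx,fx')\le\epsilon$ by Lemma \ref{lem:ball}. Hence $f$ is a topologically continuous bijection of compact manifolds.
\end{proof}

We will also use the geodesic simplices of \cite{H}.

\begin{lemma}\label{lem:cone}
Let $\rho$ be smaller than the convexity radius of a Riemannian manifold $N$. Let $h$ map the vertices of a finite simplicial complex $K$ to $N$, so that adjacent vertices have images at distance at most $\rho$. Then $h$ extends to a topologically continuous map $|K|\to N$ which sends each simplex into $B(h(v),\rho)$, for each of its vertices $v$.
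\end{lemma}

\begin{proof}
Order the vertices, and map each simplex, by induction on dimension, to the geodesic cone from its last vertex over the opposite face. The cone stays in the balls $B(h(v),\rho)$ because they are convex.
\end{proof}

\section{Maps close to the identity}\label{sec:local}

\subsection{Vector fields}

Let $\pi:T^1M\to M$ be the unit tangent bundle. The geodesic flow $\varphi_t$ on $T^1M$ preserves the Liouville measure. For a vector field $u$, put $\hat u(\theta)=\ip{u(\pi\theta)}{\theta}$, and let $\|u\|$ be the supremum of $|u|$ over all points of $M$. By the first variation formula, if $0<t<\inj(M)$, then the derivative along $u$ of the distance between $\pi\theta$ and $\pi\varphi_t\theta$ is $\hat u(\varphi_t\theta)-\hat u(\theta)$.

\begin{definition}
Let $\g$ be the space of smooth vector fields $Z$ with $\hat Z\circ\varphi_r=\hat Z$.
\end{definition}

If $Z\in\g$, then $(Z,Z)$ is tangent to the closed hypersurface $\{d=r\}$ of $M\times M$. Its flow preserves each side of this hypersurface, so the time-one map $a_Z$ of $Z$ belongs to $G$.

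Choose a smooth function $b\ge0$ with compact support in $(0,1)$, normalized so that $\int_{S^{n-1}}b(\ip{\theta}{\theta'})\,\theta'\,d\theta'=\theta$ for unit vectors $\theta$. This is possible since $n\ge2$. For a function $h$ on $T^1M$ and a bounded Borel vector field $u$, define
\[
(Ah)(\theta)=\int_{T^1_{\pi\theta}M}b(\ip{\theta}{\theta'})\,h(\theta')\,d\theta',
\qquad
P_tu=A\big((A(\hat u\circ\varphi_t))\circ\varphi_t\big).
\]
The operator $A$ is positive, takes constants to constants, and satisfies $A\hat u=\hat u$. Consequently,
\begin{equation}\label{eq:sub}
\hat u\circ\varphi_t\le\hat u+\eta\quad\Longrightarrow\quad P_tu\le\hat u+C\eta .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0<t<\inj(M)$, we have $P_tu(\theta)=\int_M\ip{u(w)}{\kappa(t,\theta,w)}\,dw$, where $\kappa$ is smooth. The space $\g$ is finite-dimensional, and every $u\in L^\infty$ with $\hat u\circ\varphi_r=\hat u$ almost everywhere agrees almost everywhere with an element of $\g$.
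\end{lemma}

\begin{proof}
The value $P_tu(\theta)$ is an integral over pairs $(\theta_1,\theta_2)$, where $\theta_1$ is a unit vector at $\pi\theta$ and $\theta_2$ is a unit vector at $z=\pi\varphi_t\theta_1$. The integrand involves $u$ at $w=\pi\varphi_t\theta_2$, and on its support $\theta_2\ne\pm\varphi_t\theta_1$.

We claim that $(\theta_1,\theta_2)\mapsto w$ is a submersion there. There are no conjugate points at distance $t$, so varying $\theta_2$ moves $w$ in every direction orthogonal to $\varphi_t\theta_2$. Likewise, varying $\theta_1$ gives $z$ any velocity $\dot z$ orthogonal to $\varphi_t\theta_1$, and we may choose one with $\ip{\dot z}{\theta_2}\ne0$. As $d(z,w)=t$ is constant, $\ip{\dot w}{\varphi_t\theta_2}=\ip{\dot z}{\theta_2}\ne0$. This proves the claim, and integration along the fibers of the submersion gives $\kappa$.

If $\hat u\circ\varphi_r=\hat u$ almost everywhere, then $\hat u=P_ru$ almost everywhere, so $u$ has a smooth representative. The same identity shows that the unit ball of $(\g,\|\cdot\|)$ is precompact, so $\g$ is finite-dimensional.
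\end{proof}

The next proposition converts a one-sided bound into a two-sided one.

\begin{proposition}\label{prop:linear}
Let $u$ be a Borel vector field with $\|u\|\le1$, and let $t\in[r/2,r]$. If $r-t\le\eta$ and $\hat u\circ\varphi_t\le\hat u+\eta$ on $T^1M$, then $\dist(u,\g)\le C\eta$.
\end{proposition}

\begin{proof}
Otherwise there are $u_j,t_j,\eta_j$ as in the statement such that $\Delta_j=\dist(u_j,\g)$ exceeds $j\eta_j$. As $\Delta_j\le1$, we have $t_j\to r$. Let $Z_j\in\g$ be nearest to $u_j$. Then $\|Z_j\|\le2$, and since all norms on $\g$ are equivalent, $|\hat Z_j\circ\varphi_{t_j}-\hat Z_j|\le C\eta_j$. The fields $v_j=(u_j-Z_j)/\Delta_j$ therefore satisfy
\[
\|v_j\|=\dist(v_j,\g)=1,\qquad \hat v_j\circ\varphi_{t_j}\le\hat v_j+o(1).
\]
Pass to a subsequence which converges weak-$*$ in $L^\infty$ to a field $v$. Testing against nonnegative continuous functions gives $\hat v\circ\varphi_r\le\hat v$ almost everywhere. The two sides have the same integral for the Liouville measure, so they are equal almost everywhere. By Lemma \ref{lem:kernel}, we may take $v\in\g$.

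Now $w_j=v_j-v$ tends weak-$*$ to $0$, and $\hat w_j\circ\varphi_{t_j}\le\hat w_j+o(1)$ everywhere. By \eqref{eq:sub}, $\hat w_j\ge P_{t_j}w_j-o(1)$, and $P_{t_j}w_j\to0$ uniformly because the kernel is smooth. Since $\hat w_j(-\theta)=-\hat w_j(\theta)$, it follows that $\|w_j\|\to0$. This contradicts $\dist(v_j,\g)=1$.
\end{proof}

\subsection{Local rigidity}

For $S\subset M$ and $f:S\to M$, write $|f|=\sup_{x\in S}d(fx,x)$. We say that $f$ \emph{has defect at most $\epsilon$} if $d(x,y)\le r$ implies $d(fx,fy)\le r+\epsilon$.

\begin{proposition}\label{prop:local}
There are $\delta_0>0$ and $C_0$ with the following property. Let $0<\epsilon\le\delta_0$, let $S$ be $\epsilon$-dense, and let $f:S\to M$ have defect at most $\epsilon$ and $|f|\le\delta_0$. Then there is a $2$-bi-Lipschitz $a\in G$ with $d(fx,ax)\le C_0\epsilon$ for all $x\in S$.
\end{proposition}

\begin{proof}
We first prove the following claim, for some $C_1\ge1$ and all sufficiently small $\delta$. \emph{If $\epsilon\le\delta$, and $h:S\to M$ has defect at most $2\epsilon$ and $|h|\le\delta$, then there is a $Z\in\g$ with}
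\[
\|Z\|\le C_1\delta,\qquad |a_Z^{-1}h|\le C_1(\epsilon+\delta^2).
\]

Choose a Borel map $p$ from $M$ to a finite subset of $S$ with $d(px,x)\le2\epsilon$. The field $u(x)=\exp_x^{-1}(h(px))$ is Borel, and $\|u\|\le3\delta$. Put $t=r-4\epsilon$. For $\theta\in T^1_xM$ and $z=\pi\varphi_t\theta$, we have $d(px,pz)\le r$, and so
\[
d(\exp_xu(x),\exp_zu(z))\le t+6\epsilon .
\]
The distance function is smooth near the compact set $\{r/2\le d\le r\}$, so Taylor's formula gives $\hat u\circ\varphi_t\le\hat u+6\epsilon+C\delta^2$. By Proposition \ref{prop:linear}, there is a $Z\in\g$ with $\|u-Z\|\le C(\epsilon+\delta^2)$. In particular, $\|Z\|\le C\delta$.

Now let $x$ be any point of $S$, and put $v=\exp_x^{-1}(hx)$. With $\theta$ and $z$ as before, $d(x,pz)\le r$, and the same expansion gives
\[
\ip{v}{\theta}\ge\hat u(\varphi_t\theta)-C(\epsilon+\delta^2)\ge\ip{Z(x)}{\theta}-C(\epsilon+\delta^2).
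\]
As $\theta$ is arbitrary, $|v-Z(x)|\le C(\epsilon+\delta^2)$. Because $\g$ is finite-dimensional, $a_Z$ is $e^{C\|Z\|}$-bi-Lipschitz and $d(a_Zx,\exp_xZ(x))\le C\|Z\|^2$. The claim follows.

Take $\delta_0\le1/(4C_1)$ small, and let $\delta_k=2^{-k}\delta_0$. We construct $a_k\in G$ with $|a_k^{-1}f|\le\delta_k$, starting from $a_0=\id$. As long as $\delta_k\ge4C_1\epsilon$, we apply the claim to $h=a_k^{-1}f$ and $\delta=\delta_k$, and set $a_{k+1}=a_ka_Z$. The required bound holds because $C_1(\epsilon+\delta_k^2)\le\delta_k/2$. The bi-Lipschitz constant of $a_k$ is at most $\exp(C\sum_j\delta_j)$, which is at most $2$ if $\delta_0$ is small. Since $a_k^{-1}$ lies in $G$ and is $2$-Lipschitz, it takes pairs at distance at most $r+\epsilon$ to pairs at distance at most $r+2\epsilon$. So $a_k^{-1}f$ has defect at most $2\epsilon$, as the claim requires.

At the first $k$ with $\delta_k<4C_1\epsilon$, the map $a=a_k$ satisfies $d(fx,ax)\le8C_1\epsilon$.
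\end{proof}

\begin{corollary}\label{cor:local}
If $f:M\to M$ has defect $0$ and $|f|\le\delta_0$, then $f\in G$.
\end{corollary}

\begin{proof}
Letting $\epsilon\to0$, we see that $f$ is a uniform limit of $2$-bi-Lipschitz elements of $G$. Their inverses then converge uniformly to an inverse of $f$, which also has defect $0$.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

In this section, $f:(M,c_r)\to(N,c_s)$ is an isomorphism. It is a homeomorphism, so $\dim N=n$. It maps $\Sigma(x,r)$ onto $\Sigma(fx,s)$, since these are the boundaries of the corresponding balls.

\subsection{Smoothness}

We show that $f$ preserves a web of $n+1$ smooth foliations near each point. Such homeomorphisms are known to be smooth \cite{DJ}, and we include the short argument.

\begin{proposition}\label{prop:smooth}
Every isomorphism is a diffeomorphism.
\end{proposition}

\begin{proof}
Call a tuple of points of $\Sigma(x,r)$ \emph{generic at $x$} if any $n$ of their directions from $x$ are linearly independent, and the same is true of their images at $fx$. Each condition is open and dense, also when the first point is prescribed. As $f$ is a homeomorphism between the two spheres, generic tuples exist.

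Fix $x$, and choose $(z_0,\dots,z_n)$ generic at $x$. For each $i$, choose a tuple $(x,w_1,\dots,w_{n-1})$ generic at $z_i$. Near $z_i$, the intersection $\bigcap_k\Sigma(w_k,r)$ is a smooth arc $\gamma_i$ transverse to $\Sigma(x,r)$. Near $fz_i$, the intersection $\bigcap_k\Sigma(fw_k,s)$ is a smooth arc $\tilde\gamma_i$ transverse to $\Sigma(fx,s)$. Parametrize them regularly, with $z_i$ and $fz_i$ at time $0$. Then $f\circ\gamma_i=\tilde\gamma_i\circ h_i$, where $h_i$ is continuous and strictly monotone, and $h_i(0)=0$.

By the implicit function theorem, the equation $d(y,\gamma_i(\tau_i(y)))=r$ defines a smooth function $\tau_i$ near $x$, with $\tau_i(x)=0$. Its gradient at $x$ is a nonzero multiple of the direction of $z_i$. Define $\tilde\tau_i$ near $fx$ in the same way. Then
\[
\tilde\tau_i\circ f=h_i\circ\tau_i,\qquad i=0,\dots,n .
\]
Any $n$ of the $\tau_i$ form a coordinate system, as do any $n$ of the $\tilde\tau_i$. It is therefore enough to show that, for each $k$, all of the $h_i$ are of class $C^k$ near $0$. This holds for $k=0$. We assume it for $k$ and prove that $h_0$ is $C^{k+1}$, the other indices being symmetric.

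On the surface $\{\tau_3=\dots=\tau_n=0\}$ we have $\tau_0=\Phi(\tau_1,\tau_2)$, and on its image $\tilde\tau_0=\Psi(\tilde\tau_1,\tilde\tau_2)$. Here $\Phi$ and $\Psi$ are smooth, and both partial derivatives of $\Phi$ are nonzero at the origin. Thus
\[
h_0(\Phi(p,q))=\Psi(h_1(p),h_2(q)).
\]
Solve $\sigma=\Phi(p,q)$ for $q=q(\sigma,p)$. Let $\sigma$ and $p$ be small, with $h_1$ differentiable at $p$. Holding $q=q(\sigma,p)$ fixed in the last equation, we find that $h_0$ is differentiable at $\sigma$, and
\[
h_0'(\sigma)=\frac{\partial_1\Psi\big(h_1(p),h_2(q(\sigma,p))\big)}{\partial_1\Phi\big(p,q(\sigma,p)\big)}\;h_1'(p).
\]
As $h_1$ is monotone, this holds for almost every $p$, and $h_1'$ is integrable. Average over $p$ in a small fixed interval. The fraction is $C^k$ in $\sigma$, uniformly in $p$, so $h_0'$ is $C^k$. This proves that $f$ is smooth, and the same argument applies to $f^{-1}$.
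\end{proof}

\subsection{Exceptional scales}

\begin{definition}
Let $E(M)$ be the set of $r\in(0,\inj(M))$ for which there is a smooth quadratic form $F$ on $TM$ whose restriction to $T^1M$ is invariant under $\varphi_r$, but not under the whole geodesic flow.
\end{definition}

\begin{proposition}\label{prop:sim}
If $r\notin E(M)$, then every isomorphism $f:(M,c_r)\to(N,c_s)$ multiplies distances by $s/r$. In particular, $G$ is the isometry group of $M$.
\end{proposition}

\begin{proof}
Rescale $N$ so that $s=r$, and identify vectors with covectors. Define
\[
F(\theta)=|(df^{\mathsf T})^{-1}\theta|^2=\ip{(df^{\mathsf T}df)^{-1}\theta}{\theta}.
\]
The diffeomorphism $f\times f$ takes $\{d_M=r\}$ to $\{d_N=r\}$, so at each point of the former, $d_N\circ(f\times f)$ has differential equal to a nonzero multiple $\lambda$ of the differential of $d_M$. At $(\pi\theta,\pi\varphi_r\theta)$, the differential of $d_M$ is $(-\theta,\varphi_r\theta)$. That of $d_N$ is also a pair of unit covectors. Hence $F(\theta)=\lambda^{-2}=F(\varphi_r\theta)$. Since $r\notin E(M)$, the function $F$ is constant along geodesics.

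Let $\Lambda^2$ be the maximum of $F$ on $T^1M$, so that $\Lambda=\max\|df^{-1}\|$. Let $\gamma$ be a unit speed geodesic with $F(\gamma')\equiv\Lambda^2$. At every time, $\gamma'$ is an eigenvector of $(df^{\mathsf T}df)^{-1}$ with eigenvalue $\Lambda^2$, so $|df(\gamma')|=1/\Lambda$. Therefore
\[
r=d(f\gamma(0),f\gamma(r))\le r/\Lambda,
\]
and $\Lambda\le1$. It follows that $f^{-1}$ takes each unit speed geodesic of length $r$ in $N$ to a curve of speed at most $1$ whose endpoints are at distance $r$. Such a curve has speed $1$, so $f^{-1}$ is an isometry.
\end{proof}

\begin{proposition}\label{prop:E}
For every $R<\inj(M)$, the set $E(M)\cap(0,R]$ is finite. If the geodesic flow is weakly mixing, then $E(M)$ is empty.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $M$ and $R$. Let $r\in E(M)\cap(0,R]$, let $F$ be as in the definition, and let $X$ be the generator of $\varphi_t$. Then $T=XF$ is the restriction to $T^1M$ of a nonzero symmetric $3$-tensor, and we normalize it in $L^2(T^1M)$. Along each orbit, $T$ is $r$-periodic with mean zero. It is therefore an orthogonal sum of eigenfunctions of the flow, with frequencies $2\pi k/r$, $k\ne0$. This is impossible for a weakly mixing flow.

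Let $L$ be a multiple of $r$ in $[R/2,R]$. Differentiate the identity $T(\varphi_L\theta)=T(\theta)$ along the fiber, in a direction $w\perp\theta$. Writing $\vartheta=\varphi_L\theta$, and $J$ for the Jacobi field with $J(0)=0$ and $J'(0)=w$, we obtain
\[
(\nabla_{J(L)}T)(\vartheta,\vartheta,\vartheta)=3T(w,\theta,\theta)-3T(J'(L),\vartheta,\vartheta).
\]
The map $w\mapsto J(L)$ is an isomorphism $\theta^\perp\to\vartheta^\perp$, and its inverse is bounded uniformly in $\theta$ and $L\in[R/2,R]$. Let $\nabla^\perp T$ be the function $(\vartheta,v)\mapsto(\nabla_vT)(\vartheta,\vartheta,\vartheta)$ on orthonormal pairs. Squaring, integrating, and using the invariance of the Liouville measure, we get $\|\nabla^\perp T\|_{L^2}\le C$.

The first order operator $\nabla^\perp$ has injective symbol. Indeed, suppose that $\xi\ne0$ and $\ip{\xi}{v}\,T(\vartheta,\vartheta,\vartheta)=0$ for all orthonormal pairs. Then $T(\vartheta,\vartheta,\vartheta)=0$ whenever $\vartheta$ is not parallel to $\xi$, so $T=0$ because $n\ge2$. The elliptic estimate now gives $\|T\|_{H^1}\le C$, and hence $\|XT\|_{L^2}\le C_2$ for some constant $C_2$. Let $T^{\mathrm{low}}$ be the part of $T$ with frequencies of absolute value at most $2C_2$. Then $\|T^{\mathrm{low}}\|^2_{L^2}\ge3/4$.

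Suppose that there were infinitely many distinct $r_j\in E(M)\cap(0,R]$, with associated tensors $T_j$. By Rellich's theorem, after passing to a subsequence, $\|T_j-T_1\|_{L^2}<1/2$ for all $j$. Then $T_j$ is not orthogonal to $T_1^{\mathrm{low}}$, so $2\pi k/r_j$ is one of the finitely many frequencies of $T_1^{\mathrm{low}}$, for some $k\ne0$. Since $|k|\le C_2R/\pi$, this leaves only finitely many possibilities for $r_j$, a contradiction.
\end{proof}

\begin{rem}
The geodesic flow of a negatively curved manifold is mixing, so such a manifold has no exceptional scales. On the unit sphere, fix $0\ne a\in\R^{n+1}$. The quadratic form $\ip{a}{x}^3|\theta|^2-3\ip{a}{x}\ip{a}{\theta}^2$ restricts to $\operatorname{Re}(\ip{a}{x}+i\ip{a}{\theta})^3$ on $T^1S^n$. Hence $2\pi/3\in E(S^n)$.
\end{rem}

\section{Homotopy types of manifolds and their samples}\label{sec:hom}

\subsection{Homotopy equivalences}

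\begin{theorem}\label{thm:id}
Every self-map of $(M,c_r)$ which is homotopic to the identity is an isomorphism.
\end{theorem}

\begin{proof}
Let $H$ be a homotopy with $H_0=\id$, and let $W=\{t\mid H_t\in G\}$. Each $H_t$ has defect $0$. Let $t_j\to t$, and suppose either that $t\in W$ or that $t_j\in W$ for all $j$. We claim that $H_{t_j}x_j\to H_tx$ whenever $x_j\to x$.

Suppose that $t\in W$, and let $y$ be an accumulation point of $H_{t_j}x_j$. For each $z\in B(x,r)$, condition \eqref{eq:hom} at $(z,t)$ gives $d(H_tz,y)\le r$. Thus
\[
B(H_tx,r)=H_t(B(x,r))\subset B(y,r),
\]
and $y=H_tx$ by Lemma \ref{lem:ball}. If instead all $t_j\in W$, then \eqref{eq:hom} at $(x,t)$ gives
\[
B(H_{t_j}x_j,r)=H_{t_j}(B(x_j,r))\subset B(H_tx,r+o(1)),
\]
and Lemma \ref{lem:ball} again proves the claim.

The claim applies to subsequences as well, and $M$ is compact, so $H_{t_j}\to H_t$ uniformly. For large $j$, the maps $H_t$ and $H_{t_j}$ are therefore within $\delta_0$ of each other, and one of them lies in $G$. Call that one $a$ and the other $h$. Then $ha^{-1}$ has defect $0$ and $|ha^{-1}|\le\delta_0$, so $h\in G$ by Corollary \ref{cor:local}. We conclude that $W$ is open and closed, so $W=I$.
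\end{proof}

\begin{corollary}\label{cor:retract}
Let $Y$ be a closure space, and let $f:(M,c_r)\to Y$ and $g:Y\to(M,c_r)$ satisfy $gf\simeq\id$. Then $(M,c_r)$ is a retract of $Y$. In particular, $(M,c_r)$ is not homotopy equivalent to any finite or countable closure space.
\end{corollary}

\begin{proof}
The map $(gf)^{-1}g$ is a continuous left inverse of $f$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{thm:main}
Let $M$ and $N$ have dimension at least two, and let $0<r<\inj(M)$ and $0<s<\inj(N)$. A map $(M,c_r)\to(N,c_s)$ is a homotopy equivalence iff it is a diffeomorphism which carries each $B(x,r)$ onto the ball of radius $s$ about the image of $x$. If $r\notin E(M)$, in particular if $r$ is sufficiently small, this happens iff it is a similarity of ratio $s/r$.
\end{theorem}

\begin{proof}
Let $f$ be a homotopy equivalence, with homotopy inverse $g$. By Theorem \ref{thm:id}, $gf$ and $fg$ are isomorphisms, so $f$ is bijective. If $d(fx,fy)\le s$, then $d(gfx,gfy)\le r$, and hence $d(x,y)\le r$. By Lemma \ref{lem:homeo}, $f$ is an isomorphism. The conclusions now follow from Propositions \ref{prop:smooth}, \ref{prop:sim} and \ref{prop:E}. Conversely, isomorphisms are homotopy equivalences.
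\end{proof}

\subsection{Point clouds}

The next theorem shows that a homotopy cannot accumulate errors, however long it runs.

\begin{theorem}\label{thm:stable}
Let $r\notin E(M)$. There is an $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. If $S\subset M$ is $\epsilon$-dense and $f:(S,c_r)\to(M,c_{r+\epsilon})$ is homotopic to the inclusion, then there is an isometry $a$ of $M$ with $d(fx,ax)\le C_0\epsilon$ for all $x\in S$.
\end{theorem}

\begin{proof}
Choose $\epsilon_0\le r/2$ with $(C_0+9)\epsilon_0<\min(\delta_0,\inj(M)-r)$. Let $H$ be a homotopy from the inclusion to $f$, and let $W$ be the set of $t$ for which $H_t$ is within $C_0\epsilon$ of an isometry. Each $H_t$ has defect at most $\epsilon$. By Propositions \ref{prop:local} and \ref{prop:sim}, $t\in W$ as soon as $H_t$ is within $\delta_0$ of an isometry.

Let $S_0\subset S$ be finite and $2\epsilon$-dense, and fix $t$. Applying \eqref{eq:hom} at the points of $S_0\times\{t\}$, we see that for all $t'$ near $t$,
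\[
z\in S_0,\ \ x\in S,\ \ d(z,x)\le r\quad\Longrightarrow\quad d(H_tz,H_{t'}x)\le r+2\epsilon .
\]
It suffices to show that $t\in W$ iff $t'\in W$, since $0\in W$.

Suppose that $H_t$ is within $C_0\epsilon$ of an isometry $a$. For $x\in S$, we have
\[
S_0\cap B(x,r)\subset B\big(a^{-1}H_{t'}x,\;r+(C_0+2)\epsilon\big).
\]
Lemma \ref{lem:ball} gives $|a^{-1}H_{t'}|\le(C_0+6)\epsilon$, so $t'\in W$.

Suppose instead that $H_{t'}$ is within $C_0\epsilon$ of $a$. For $z\in S_0$, we have
\[
S\cap B(z,r)\subset B\big(a^{-1}H_tz,\;r+(C_0+2)\epsilon\big),
\]
so $d(z,a^{-1}H_tz)\le(C_0+4)\epsilon$. As $H_t$ has defect at most $\epsilon$, it follows that $S_0\cap B(x,r)\subset B(a^{-1}H_tx,r+(C_0+5)\epsilon)$ for every $x\in S$. Hence $|a^{-1}H_t|\le(C_0+9)\epsilon$, and $t\in W$.
\end{proof}

\begin{corollary}\label{cor:points}
Let $r\notin E(M)$, and let $S$ be $\epsilon$-dense, $0<\epsilon\le\epsilon_0$. Every closure space which is homotopy equivalent to $(S,c_r)$ has at least $c\,\epsilon^{-n}$ points, where $c>0$ depends only on $M$ and $r$.
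\end{corollary}

\begin{proof}
If $f:(S,c_r)\to Y$ has homotopy inverse $g$, then $gf(S)$ is $(C_0+1)\epsilon$-dense by Theorem \ref{thm:stable}. Comparing volumes, it has at least $c\,\epsilon^{-n}$ points.
\end{proof}

\subsection{Maps of odd degree}

At small scales, a different argument gives more. It needs only a hypothesis on the degree, it yields an absolute constant, and it applies to Euclidean point clouds.

In this subsection, $D$ is either the geodesic distance $d$ or the Euclidean distance of a smooth isometric embedding $M\subset\R^m$, and $c_r$ is defined using $D$. For nearby points, $D\le d\le D+C_MD^3$. The scale $r$ is small in terms of $M$ and $D$. The set $S$ is either $M$, in which case we put $\epsilon=0$, or a finite $\epsilon$-dense set with $\epsilon\le r/10$. Balls, density and $|f|$ still refer to $d$.

\begin{definition}
An \emph{$r$-map} is a map $f:S\to S$ such that $D(x,y)\le r$ implies $D(fx,fy)\le r$.
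\end{definition}

Subdividing a geodesic into pieces of length at most $0.8r$, and moving the division points into $S$, we see that an $r$-map satisfies
\begin{equation}\label{eq:coarse}
d(fx,fy)\le2\,d(x,y)+2r .
\end{equation}
Triangulate $M$ with simplices of diameter less than $r$, send each vertex to the image under $f$ of a nearest point of $S$, and apply Lemma \ref{lem:cone} with $\rho=5r$. This gives a topologically continuous $\tilde f:M\to M$ with $d(\tilde fy,fx)\le12r$ whenever $x\in S$ and $d(x,y)\le r$.

We define the \emph{degree} of $f$ to be the mod $2$ degree of $\tilde f$. Continuous maps which are within $100r$ of each other are homotopic, so \eqref{eq:coarse} has the following consequences. The degree is well defined and multiplicative, and the identity has odd degree. Two $r$-maps which are within $2r$ of each other on a finite $(r/5)$-dense subset of $S$ have the same degree. By \eqref{eq:hom}, the degree is then a homotopy invariant. Finally, if $f$ has odd degree, then $\tilde f$ is onto, so $f(S)$ is $12r$-dense.

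\begin{lemma}\label{lem:idem}
Let $\Delta$ be $d$ or $D$, and let $\ell$ be sufficiently small in terms of $M$ and $D$. Let $e:S\to S$ satisfy $e\circ e=e$, and suppose that $\Delta(y,z)\le\ell-\eta$ implies $\Delta(ey,ez)\le\ell+\eta$, where $\eta\ge 0$. If $|e|$, $\epsilon$ and $\eta$ are at most $\ell/1000$, then $|e|\le20(\epsilon+\eta)$.
\end{lemma}

\begin{proof}
Let $\delta=|e|>0$, and choose $x\in S$ with $d(ex,x)\ge0.99\delta$. Work in normal coordinates on $B(x,3\ell)$. After rescaling by $1/\ell$, the Riemannian metric tends to the Euclidean one as $\ell\to0$, and $\Delta$ tends to the Euclidean distance in $C^1$ away from the diagonal, uniformly in $x$. Put $u(y)=e(y)-y$, so that $|u|\le1.01\delta$.

Suppose that $y,z\in S\cap B(x,2\ell)$ satisfy
\begin{equation}\label{eq:window}
\ell-\eta-2\epsilon\le\Delta(y,z)\le\ell-\eta,
\end{equation}
and let $\theta=(z-y)/|z-y|$. Along the segment from $(y,z)$ to $(ey,ez)$, the two partial gradients of $\Delta$ are within $0.01$ of $-\theta$ and $\theta$. The hypothesis on $e$ therefore gives
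\begin{equation}\label{eq:step}
\ip{u(z)}{\theta}\le\ip{u(y)}{\theta}+\beta,\qquad \beta=2\eta+2\epsilon+0.03\delta .
\end{equation}

Let $v=-u(x)/|u(x)|$. The fixed points of $e$ form the set $e(S)$, so there is a fixed point $w$ within $\delta+\epsilon$ of $2\ell\cos(\pi/12)\,v$. Since $n\ge2$, there is a point at $\Delta$-distance $\ell-\eta-\epsilon$ from both $x$ and $w$. Let $z\in S$ be within $\epsilon$ of it. Both $(x,z)$ and $(z,w)$ satisfy \eqref{eq:window}. Let $\theta_1$ and $\theta_2$ be their directions.

The triangle $xzw$ is nearly isosceles, with base angles close to $\pi/12$. By the law of cosines, $\theta_1$ makes an angle of at most $0.3$ with $v$, and $|\theta_2-\theta_1|\le0.6$. Applying \eqref{eq:step} twice, we find that $\ip{u(z)}{\theta_1}\le-0.94\delta+\beta$, and then
\[
0=\ip{u(w)}{\theta_2}\le-0.94\delta+0.61\delta+2\beta=-0.27\delta+4(\epsilon+\eta).\qedhere
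\]
\end{proof}

\begin{theorem}\label{thm:degree}
There is an absolute constant $c_0>0$ such that the following holds for all sufficiently small $r$. Let $f:S\to S$ be an $r$-map of odd degree.
\begin{enumerate}
\item If $S$ is finite and $\epsilon\le c_0r$, then $f(S)$ is $21\epsilon$-dense.
\item If $S=M$, then $f$ is bijective, and its inverse is an $r$-map. If, moreover, $D=d$ and $f$ is a morphism of $\Cl$, then $f$ is an isometry.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $S^S$ the compact topology of pointwise convergence. The closure of $\{f^k\mid k\ge1\}$ is a semigroup in which composition on the right is continuous. By Ellis's lemma \cite{E}, such a compact semigroup contains an idempotent $e$. The map $e$ is an $r$-map. It has odd degree, since on any finite set it is arbitrarily close to an iterate of $f$. Its fixed points are therefore $12r$-dense, and \eqref{eq:coarse} gives $|e|\le40r$.

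Let $k=40000$, $\ell=kr$, and $\eta=k(2\epsilon+C_Mr^3)$. Two points of $S$ with $d(y,z)\le\ell-\eta$ are joined by a chain in $S$ with $k$ steps of length at most $r$, so $d(ey,ez)\le\ell+\eta$. For $c_0$ and $r$ small, Lemma \ref{lem:idem} applies with $\Delta=d$, and gives $|e|\le20(\epsilon+\eta)\le r/1000$. We may then apply the lemma again, with $\Delta=D$, $\ell=r$ and $\eta=0$, to obtain $|e|\le20\epsilon$. If $S$ is finite, then $e$ is an iterate of $f$, which proves (1).

If $S=M$, then $e=\id$. Take a net $f^{k_\alpha}\to\id$, and a subnet along which $f^{k_\alpha-1}$ converges to a map $h$. Then $h$ is an $r$-map and $hf=\id$. In particular, $f$ is injective. Since $h$ also has odd degree, it too is injective, so $f$ is bijective with inverse $h$. The last statement follows from Lemma \ref{lem:homeo} and Propositions \ref{prop:sim} and \ref{prop:E}.
\end{proof}

\begin{corollary}
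Let $S$ be as in Theorem \ref{thm:degree}(1). After any sequence of strong collapses of the Vietoris--Rips complex of $(S,D)$ at scale $r$, the remaining vertices are $21\epsilon$-dense in $M$.
\end{corollary}

\begin{proof}
An elementary strong collapse is a simplicial retraction which moves one vertex to an adjacent one \cite{BM}. The successive composites are $r$-maps of $S$, and each is within $2r$ of the one before it. They all have odd degree.
\end{proof}

\subsection{Persistent homotopy}

We again use the geodesic distance on $M$. To compare the families $\{(X,c_t)\}_{t\ge0}$, we adapt the interleavings of \cite{MO}, replacing chains of contiguous maps by homotopies in $\Cl$.

\begin{definition}
An \emph{$\eta$-interleaving} of metric spaces $X$ and $Y$ is a pair of maps $f:X\to Y$ and $g:Y\to X$ which increase distances by at most $\eta$, such that for every $t\ge0$, the map $gf:(X,c_t)\to(X,c_{t+2\eta})$ is homotopic to the identity map of the set $X$, and likewise for $fg$. Let $d_I(X,Y)$ be the infimum of such $\eta$.
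\end{definition}

The usual stability inequality $d_I\le2d_{GH}$ holds. Indeed, choose $f$ and $g$ with graphs in a correspondence of distortion $\eta$. Then $gf$ and $fg$ move points by at most $\eta$, and the homotopies which jump from the identity to these maps at time $1/2$ satisfy \eqref{eq:hom}. Near a manifold, the inequality can be reversed.

\begin{theorem}\label{thm:inverse}
There are $\eta_0>0$ and $C$, depending only on $M$, with the following property. Let $(f,g)$ be an $\eta$-interleaving of $M$ with a metric space $Y$, where $0<\eta\le\eta_0$. Then
\[
|d(fx,fx')-d(x,x')|\le C\eta\qquad\text{for all }x,x'\in M .
\]
If $Y$ is a closed, connected Riemannian manifold, of any dimension, with convexity radius greater than $7\eta$, then $d_{GH}(M,Y)\le C\eta$.
\end{theorem}

\begin{proof}
Fix a scale $r\notin E(M)$. By Theorem \ref{thm:stable}, with $S=M$ and $\epsilon=2\eta$, the map $gf$ is within $2C_0\eta$ of an isometry. Therefore
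\[
d(x,x')-4C_0\eta\le d(gfx,gfx')\le d(fx,fx')+\eta\le d(x,x')+2\eta,
\]
which proves the first statement.

For the second, it suffices to show that $f(M)$ is $6\eta$-dense in $Y$. Let $H:(Y,c_0)\times I\to(Y,c_{2\eta})$ be a homotopy from the identity to $fg$. Its domain is the topological space $Y\times I$, and each point has a neighborhood which is mapped into a ball of radius $3\eta$. Triangulate $Y\times I$ so that each simplex has diameter less than $\eta$ and lies in such a neighborhood. By Lemma \ref{lem:cone}, with $\rho=6\eta$, the values of $H$ at the vertices extend to a topologically continuous map $\tilde H$. The map $\tilde H_0$ is within $7\eta$ of the identity, so it is homotopic to it. Hence $\tilde H_1$ has odd degree and is onto. Its image lies within $6\eta$ of $fg(Y)\subset f(M)$, which completes the proof.
\end{proof}

\end{document}
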